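\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\sect}[1]{\bigskip\begin{center}#1\end{center}}
\newcommand{\sub}[1]{\bigskip\noindent{\bf #1.} }
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.} \itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\df}{\medskip\noindent{\bf Definition.} }
\newcommand{\rk}{\medskip\noindent{\it Remark.} }

\begin{document}

\begin{center}
{\bf RECOVERING PLANE QUARTICS FROM TWENTY-FIVE BITANGENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{1. INTRODUCTION}

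\sub{1.1}
A smooth complex plane quartic $X$ has $28$ bitangent lines; we write $\theta(X)$ for this configuration. Aronhold showed how to rebuild $X$ from certain sets of seven bitangents. These sets, however, are singled out by a condition on their points of contact with $X$.

Caporaso and Sernesi asked whether the lines alone suffice, and proved in [CS1] that they do when $X$ is general. They also defined $\theta(X)$, as a cycle of $28$ lines, for the reduced GIT-semistable quartics, and showed that a general quartic with $\delta\le 4$ nodes is determined by it. They treated general canonical curves of higher genus in [CS2]. Lehavi [Le] extended the theorem to every smooth quartic, and Dalla Piazza and Fiorentino [DF] found another proof of the original statement using Weber's formula.

These results start from the complete configuration, and for singular quartics they mostly concern general curves. Two questions remain.

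\medskip\noindent
{\bf Question 1.} {\it How many bitangents, chosen arbitrarily and given with no further information, are needed to determine an arbitrary smooth quartic?}

\medskip
Equivalently: how many bitangents can two distinct smooth quartics share? Lehavi's theorem says at most $27$, and we know of no better bound in the literature.

\medskip\noindent
{\bf Question 2.} {\it Is every nodal quartic $X$ determined by $\theta(X)$?}

\sub{1.2}
A common bitangent of $X$ and $Y$ is a common singular point of the dual curves $X^*$ and $Y^*$. As observed in [CS1], this settles the case of general curves of degree at least $5$, by B\'ezout's theorem. For quartics the dual curves have degree $12$, so B\'ezout's theorem allows $36$ common bitangents and gives no information. We combine it with an inequality of Bogomolov--Miyaoka--Yau type for the divisor $\frac14(X^*+Y^*)$ in the dual plane. The outcome is the following (5.2.1, 5.2.2).

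\begin{stat}{THEOREM}
{\rm (a)} Two distinct smooth plane quartics have at most $24$ common bitangents. Thus every smooth plane quartic is determined by any $25$ of its bitangents.

\noindent{\rm (b)} Every plane quartic $X$ having at most nodes as singularities, irreducible or not, is determined by $\theta(X)$ among all reduced GIT-semistable quartics.
\end{stat}

No generality is assumed, and the lines are not labelled by theta-characteristics. The proof does not use [Le].

Part (b) answers Question 2. It cannot be extended to all reduced GIT-semistable quartics (see 4.1); we do not consider cuspidal $X$. For Question 1, a count of parameters would suggest that two quartics share at most $10$ bitangents, but in 4.2.1 we exhibit two smooth quartics sharing $18$. The answer to Question 1 therefore lies between $19$ and $25$. We have not been able to determine its exact value.

Section 2 contains the inequality we need, in which each singular point of a divisor contributes a local weight. In Section 3 we bound these weights for every way in which two dual curves can meet. Section 4 deals with reducible quartics and with the examples, and the Theorem is proved in Section 5.

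\sect{2. PRELIMINARIES}

\sub{2.1}
The ground field is $\CC$. A quartic is called {\it nodal} if its singular points, if any, are nodes. A {\it bitangent} of a quartic $X$ is a line which avoids the singular points and cuts a divisor $2p+2q$, where $p=q$ is allowed. A {\it theta-line} is a line which is contained in $X$, or whose intersection with $X$ is everywhere non-reduced.

Let $V\subset\PP^{14}$ be the open set of reduced GIT-semistable quartics. Its members have at most double points, and it contains all nodal quartics. We shall use the following facts from [CS1] (Lemmas 2.3.1 and 3.3.1, and Sections 3.2, 3.4 and 4.1).

\begin{itemize}
\item[(T1)] The map sending a smooth quartic to its $28$ bitangents extends to a morphism $\theta:V\to Sym^{28}(\PP^{2*})$.
\item[(T2)] If $X$ is nodal, the components of $\theta(X)$ are the theta-lines of $X$. Such a line has multiplicity $1$, $2$ or $4$ according as it contains no node, one node, or at least two nodes.
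\item[(T3)] If the only singularity of $X$ is a node (resp.\ an ordinary cusp), then six distinct theta-lines pass through it, each with multiplicity $2$ (resp.\ $3$) in $\theta(X)$.
\end{itemize}

As in [CS1], $\theta(X)$ is called the {\it theta-curve} of $X$, and $X$ has the {\it theta-property} if no other member of $V$ has the same theta-curve.

\sub{2.2}
Let $D=\sum a_iB_i$, where the $B_i$ are distinct irreducible curves in a projective plane and the $a_i$ are rational numbers with $0<a_i<1$. Put
$$B=\bigcup B_i,\qquad \deg D=\sum a_i\deg B_i,\qquad \cl D=\sum a_i\cl B_i ,$$
where $\cl B_i$ is the class of $B_i$, equal to zero for a line.

\df A {\it frame} of $D$ at $p\in B$ consists of local parameters $x,y\in\OO_{\PP^2,p}$ and a rational number $\rho\ge1$ satisfying the three conditions below. Write the local equation of $B$, up to a unit, as
$$x^{\epsilon}\prod_j\bigl(y-y_j(x)\bigr),\qquad \epsilon\in\{0,1\},$$
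where the $y_j$ are Puiseux series, all conjugates being listed. Let $\beta_j$ be the coefficient in $D$ of the branch defined by $y_j$, and let $\beta=\sum\beta_j$. Let $\alpha$ be the coefficient of the branch $x=0$, so that $\alpha=0$ if $\epsilon=0$. We require:
\begin{itemize}
\item[(F1)] there is at least one $y_j$, and every $y_j$ has order at least $\rho$;
\item[(F2)] for each $c\in\CC$, the sum of those $\beta_j$ for which $x^\rho$ has coefficient $c$ in $y_j$ is at most $1$;
\item[(F3)] $A:=1-\alpha+\rho(1-\beta)>0$.
\end{itemize}
Since $\rho\geq 1$, we have $\mult_pD=\alpha+\beta$. The {\it weight} of the frame is
\begin{equation}\label{weight}
w=16\Bigl(\frac{A^2}{4\rho}-1+\mult_pD\Bigr)=16\alpha\beta+\frac4\rho\bigl(1-\alpha-\rho(1-\beta)\bigr)^2 .
\end{equation}
The factor $16$ only serves to simplify later formulas. For $\rho=1$ we get $w=4(\mult_pD)^2$.

\begin{stat}{Proposition 2.2.1}
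Assume that $\deg D\ge3$, and that a frame of $D$, of weight $w_p$, is given at every singular point $p$ of $B$. Then
$$\sum_p w_p\ \ge\ 16\Bigl(\frac{(\deg D)^2}{3}-\cl D\Bigr).$$
\end{stat}

The use of Chern number inequalities for plane curves goes back to Hirzebruch [H], and the Proposition is a variant of Langer's orbifold inequality [La2]. For log canonical pairs and $\rho=1$ it is Theorem 0.3 of [La2], but we also need $\rho>1$. The number $A^2/\rho$ is the normalized volume of a monomial valuation; for the link between such volumes and Langer's local Euler numbers see [BS] and [Li]. We give a direct proof, by constructing a vector bundle on a covering in the spirit of [La2] and [M3]. It rests on the following theorem, which extends the main result of [M1] (see [M2], Remark 4.18, or [La1], Theorem 0.1).

\begin{stat}{Theorem (Miyaoka)}
Let $S$ be a smooth projective surface, and let $\FF\subset\Omega^1_S$ be a locally free subsheaf of rank $2$ with nef determinant. Then $c_1(\FF)^2\le3c_2(\FF)$.
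\end{stat}

\sub{2.3}
{\it Proof of Proposition 2.2.1.} Let $\Sigma$ be the singular set of $B$. The symbols $x,y,\rho,A,\dots$ refer to the frame at the point $p\in\Sigma$ under consideration. Local arguments take place in the analytic topology, which is harmless by GAGA.

\medskip\noindent{\it Step 1: the covering.}
Fix a sufficiently divisible integer $N$. Adjoin to $\CC(\PP^2)$ the $N$-th roots of all the parameters $x,y$, and of local equations of the $B_i$ on a finite affine cover. Let $\pi:S\to\PP^2$ be a smooth projective model of this extension. The divisors $a_i\pi^*B_i$ are integral, and the $y_j$ are holomorphic functions near $\pi^{-1}(p)$.

After finitely many blow-ups, we may assume that at each point of $\pi^{-1}(p)$ the germs of $x^\rho$, $y$ and the $y-y_j$ are totally ordered by divisibility. The ideal $(x,y^{1/\rho})$ then defines a divisor $E_p$ with support $\pi^{-1}(p)$. As its local equation $t$ we can take $x$ or $y^{1/\rho}$.

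We divide all intersection numbers on $S$ by $\deg\pi$. Near $\pi^{-1}(p)$, the function $x/t$ is a unit along the effective divisor $\operatorname{div}(y)-\rho E_p$. By the projection formula this divisor has intersection number $1$ with $E_p$. Hence
$$E_p^2=-1/\rho .$$
Put $\mu_p=\alpha+\rho\beta=1+\rho-A$ and $\Delta=\pi^*D-\sum\mu_pE_p$. This is an effective integral divisor. We denote its local equation by $\varphi$. Near $\pi^{-1}(p)$ we have, up to a unit,
$$\varphi=(x/t)^{\alpha}\prod_j z_j^{\beta_j},\qquad z_j=(y-y_j)/t^\rho .$$

\medskip\noindent{\it Step 2: the bundle.}
Let $\FF_0$ be the sheaf of meromorphic $1$-forms which equals $\pi^*\Omega^1_{\PP^2}$ outside $\pi^{-1}(\Sigma)$, and which near $\pi^{-1}(p)$ has the local basis
$$e_1=t^{A/2-1}dx,\qquad e_2=t^{A/2-\rho}dy .$$
At each point $q\in S$ we choose a local basis $(e,f)$ of $\FF_0$ as follows.

\begin{itemize}
\item[(i)] If $\pi(q)\notin\Sigma$, take coordinates $u,v$ at $\pi(q)$ such that locally $B\subset\{v=0\}$. Put $e=dv$ and $f=du$.
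\item[(ii)] If $\pi(q)=p$ and $x/t$ vanishes at $q$, then $t=y^{1/\rho}$, the $z_j$ are units by (F1), and $\varphi=(x/t)^\alpha$. Put $e=e_1$ and $f=e_2$.
\item[(iii)] If $\pi(q)=p$ and $x/t$ is a unit at $q$, take $t=x$ and choose $j$ such that $z_j$ is divisible by all the $z_k$. Put
$$e=x^{A/2-\rho}\,d(y-y_j)=e_2-x^{1-\rho}y_j'(x)\,e_1,\qquad f=e_1 .$$
\end{itemize}

In case (iii), $z_k$ vanishes at $q$ exactly when the coefficient of $x^\rho$ in $y_k$ equals the value of $y/x^\rho$ at $q$. So (F2) gives
\begin{equation}\label{div}
\varphi\ \text{ divides }\ z_j .
\end{equation}

We claim that the elements $e$ generate a well defined line subbundle $\LL$ of the restriction of $\FF_0$ to the scheme $\Delta$. At points of $\Delta$ not lying over $\Sigma$, all three formulas give the pull-back of the conormal line of $B$. Along $\Delta$, the conditions on $x/t$ in (ii) and in (iii) are both open. An index $j$ allowed at $q$ is allowed near $q$. So it only remains to compare two indices $j,k$ allowed at the same point. The series $y_j-y_k$ has positive order, hence $x^{1-\rho}(y_j'-y_k')$ is a unit times $z_k-z_j$. By (\ref{div}) it is divisible by $\varphi$, and the claim follows.

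Consequently the local bases $(e/\varphi,f)$ define a locally free sheaf $\FF$, with an exact sequence
\begin{equation}\label{seq}
0\to\FF_0\to\FF\to\LL\otimes\OO_S(\Delta)\to0 .
\end{equation}

Let us check that $\FF\subset\Omega^1_S$. If $g$ and $h$ are holomorphic and $g$ vanishes on the zero set of $h$, then $g\,dh/h$ is holomorphic. In case (i) this applies, at the points of $\Delta$, to $e/\varphi=(v/\varphi)\,dv/v$, because $a_i<1$. In cases (ii) and (iii) the generators $e/\varphi$ and $f$ are, respectively,
$$t^{A/2}\Bigl(\frac xt\Bigr)^{1-\alpha}\frac{dx}{x},\quad t^{A/2}\frac{dy}{y}\qquad\text{and}\qquad x^{A/2}\,\frac{z_j}{\varphi}\,\frac{d(y-y_j)}{y-y_j},\quad x^{A/2}\frac{dx}{x}.$$
The function $z_j/\varphi$ is holomorphic by (\ref{div}). The poles lying over $p$ are cancelled because $A>0$, and the other poles because $\alpha<1$ and $\beta_j<1$.

\medskip\noindent{\it Step 3: the Chern classes.}
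The sheaf $\FF_0$ is obtained from $\pi^*\Omega^1_{\PP^2}$ by replacing $\OO\oplus\OO$, near $\pi^{-1}(p)$, with $\OO((1-A/2)E_p)\oplus\OO((\rho-A/2)E_p)$. Therefore
$$c_1(\FF_0)=\pi^*K_{\PP^2}+\sum_p\mu_pE_p,\qquad c_2(\FF_0)=3-\sum_p\frac{(1-A/2)(\rho-A/2)}{\rho}.$$
Let $\MM=(\FF_0|_\Delta)/\LL$. From (\ref{seq}) we get
$$c_1(\FF)=\pi^*(K_{\PP^2}+D),\qquad c_2(\FF)=c_2(\FF_0)+\deg\MM ,$$
where the degree is summed over the components of $\Delta$ with their multiplicities.

In the three cases above, the line bundle $\MM'=\MM\otimes\OO(\sum_p\frac A2E_p)$ is generated by $du$, $dy/y$ and $dx/x$ respectively. A component of $\Delta$ lying over $p$ falls entirely under (ii) or entirely under (iii), so $\MM'$ is trivial on it. Consider next the normalization of a component dominating $B_i$. There $\MM'$ is the pull-back of the sheaf of differentials on the normalization of $B_i$ with simple poles over $\Sigma$.

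Let $g_i$ be the geometric genus of $B_i$, and $r_i$ the number of its branches centred in $\Sigma$. Since $E_p\cdot\Delta=\mu_p/\rho$, we obtain
$$\deg\MM=\sum_ia_i(2g_i-2+r_i)-\sum_p\frac{A\mu_p}{2\rho}.$$
The Hurwitz formula for a general projection of $B_i$ reads
$$2g_i-2+r_i=\cl B_i-2\deg B_i+\sum_p\mult_pB_i.$$
Moreover $(1-A/2)(\rho-A/2)+A\mu_p/2=\rho-A^2/4$. Altogether
$$c_2(\FF)=3-2\deg D+\cl D+\frac1{16}\sum_pw_p .$$
As $\deg D\ge3$, the determinant of $\FF$ is nef. Miyaoka's theorem gives $(\deg D-3)^2\le3c_2(\FF)$, which is the required inequality. \hfill$\square$

\sect{3. THE DUAL CURVE AND THE THETA-CURVE OF A NODAL QUARTIC}

\sub{3.1}
Let $X$ be an irreducible nodal quartic with $\delta$ nodes, $0\le\delta\le3$, and let $b(X)$ be the number of its bitangents. The dual curve $X^*$ has degree $12-2\delta$ and class $4$. For $p\in\PP^2$ we denote by $p^*\subset\PP^{2*}$ the pencil of lines through $p$.

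Suppose a branch of $X$ centred at $p$ has contact of order $k$ with its tangent line $L$. The corresponding branch of $X^*$ is centred at $L$ and has tangent line $p^*$. It is of type $(k-1,k)$, meaning that it has multiplicity $k-1$ and meets its tangent line with multiplicity $k$. The Pl\"ucker formula for flexes, on the normalization of $X$, is
\begin{equation}\label{flex}
\sum(k-2)=24-6\delta ,
\end{equation}
the sum being over all branches of $X$ (see [W]).

We attach a number $w_X(L)$ to each line $L$, setting $w_X(L)=0$ if $L\notin X^*$. For the lines $L\in X^*$ which contain no node of $X$, it is given by the following table.
$$
\begin{array}{c|c|c|c|c}
X\cdot L& X^*\text{ at }L&\mult_LX^*&\rho&w_X(L)\\ \hline
2p+q+r&\text{smooth}&1&&0\\
3p+q&\text{type }(2,3)&2&3/2&1/6\\
2p+2q&\text{node}&2&1&1\\
4p&\text{type }(3,4)&3&4/3&4/3
\end{array}
$$
In the last three rows, $w_X(L)$ is the weight of a frame of $\frac14X^*$ with $\alpha=0$ and the indicated $\rho$. One takes general linear coordinates at a node, and takes $y=0$ to be the tangent line in the other two cases.

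If $L\in X^*$ contains a node $P$ of $X$, then by B\'ezout's theorem it contains no other node, and it is of one of three kinds.
\begin{itemize}
\item[(a)] $L$ is simply tangent to $X$ at a smooth point. Then $X^*$ is smooth at $L$ and transverse to $P^*$. We put $w_X(L)=0$.
\item[(b)] $L$ has contact of order $2$ with a branch at $P$. Then $X^*$ is smooth at $L$ and simply tangent to $P^*$. We put $w_X(L)=1/2$.
\item[(c)] $L$ has contact of order $3$ with a branch at $P$. Then $X^*$ has a single branch at $L$, of type $(2,3)$, with tangent $P^*$. We put $w_X(L)=2/3$.
\end{itemize}
The lines of kinds (a) and (c) are exactly the theta-lines containing $P$ and no other node. They are the branch points of the double covering given by projection from $P$, so there are $8-2\delta$ of them.

\begin{stat}{Lemma 3.1.1}
$\sum_Lw_X(L)=b(X)+4$.
\end{stat}

\begin{pf}
In every case $w_X(L)$ is the sum of three terms: $1$ if $L$ is a bitangent; $1/2$ if $L$ is tangent to a branch at a node; and $(k-2)/6$ for each branch having contact of order $k\ge 2$ with $L$. By (\ref{flex}) the total is $b(X)+\delta+(4-\delta)$.
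\end{pf}

\sub{3.2}
Let now $X\neq Y$ be irreducible nodal quartics with the same nodes $P_1,\dots,P_\delta$ and the same theta-lines through each node. For smooth quartics these conditions are empty. By biduality $X^*\ne Y^*$. We set
\begin{equation}\label{D}
D=\tfrac14(X^*+Y^*)+\tfrac12(P_1^*+\dots+P_\delta^*),
\end{equation}
and we denote by $i(L)$ the intersection multiplicity of $X^*$ and $Y^*$ at $L$. Finally, let
$$
\eta(L)=\begin{cases}
-2&\text{if $L$ is a bitangent of both $X$ and $Y$,}\\
3&\text{if $L$ is a theta-line containing exactly one node,}\\
4&\text{if $L$ contains two nodes,}\\
0&\text{otherwise.}
\end{cases}
$$

\begin{stat}{Lemma 3.2.1}
At every singular point $L$ of its support, $D$ has a frame of weight
$$w\le w_X(L)+w_Y(L)+i(L)+\eta(L).$$
\end{stat}

\begin{pf}
Suppose first that $L$ contains no node. If $L$ lies on only one of the dual curves, we use the frame of 3.1. Otherwise let $m$ and $m'$ be their multiplicities at $L$, so that $i(L)\ge mm'$.

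There is always a frame with
\begin{equation}\label{mm}
w\le\frac{(m+m')^2}{4}=mm'+\frac{(m-m')^2}{4}.
\end{equation}
Indeed, try general linear coordinates and $\rho=1$. Then $\alpha=0$ and $\beta=(m+m')/4\le3/2$, so (F1) and (F3) hold, and (\ref{mm}) is an equality. Condition (F2) fails only if five or more of the $y_j$ have the same linear term. In that case one curve has type $(3,4)$, the other has type $(2,3)$ or $(3,4)$, and they have the same tangent line. We then take this line as $y=0$, with $\rho=4/3$. At most two of the $y_j$ have the same coefficient of $x^{4/3}$, so (F2) holds. We find
$$(\beta,A,w)=\bigl(\tfrac54,\tfrac23,\tfrac{16}3\bigr)\quad\text{or}\quad\bigl(\tfrac32,\tfrac13,\tfrac{25}3\bigr),$$
and these weights are less than $25/4$ and $9$ respectively. This proves (\ref{mm}).

It is therefore enough to have
$$(m-m')^2/4\le w_X(L)+w_Y(L)+\eta(L).$$
If $L$ is a bitangent of both curves, this reads $0\le0$, $\frac14\le\frac13$ or $0\le\frac23$. If $L$ is a bitangent of just one, the left side is at most $1$ and the right side is at least $1$. If $L$ is a bitangent of neither and $m=m'$, the left side is zero.

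There remains the case in which one dual curve is smooth at $L$ and the other has type $(2,3)$. If they are tangent, then $i(L)\ge3$, while (\ref{mm}) gives $w\le9/4$. If they are not, let $x=0$ be the smooth curve, let $y=0$ be the cuspidal tangent, and take $\rho=3/2$. This is a frame with $\alpha=1/4$ and $\beta=1/2$, and its weight is $2=i(L)$.

Suppose next that $L$ contains two nodes. Near $L$, the divisor $D$ consists of two lines with coefficient $1/2$. Taking $\rho=1$ gives $w=4$.

Suppose finally that $L$ contains exactly one node $P$. By assumption, $L$ is of kind (a) or (c) for $X$ if and only if it is of kind (a) or (c) for $Y$. Let $y=0$ be the line $P^*$. Let $x=0$ be a general line through $L$, except in the case (a,c), where we take for it the dual curve which is smooth at $L$. Up to exchanging $X$ and $Y$ the possibilities are as follows; a dash means that $L\notin Y^*$.
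$$
\begin{array}{c|ccc|c|c|c}
\text{kinds}&\rho&\alpha&\beta&A&w&w_X+w_Y+i+\eta\\ \hline
\text{(b,--)}&2&0&3/4&3/2&1/2&1/2\\
\text{(b,b)}&2&0&1&1&2&\ge3\\
\text{(a,a)}&1&0&1&1&4&\ge4\\
\text{(a,c)}&3/2&1/4&1&3/4&11/2&\ge17/3\\
\text{(c,c)}&3/2&0&3/2&1/4&49/6&\ge25/3
\end{array}
$$
Condition (F2) is automatic when $\beta\le1$. In the last row it holds because the two series of each cusp have opposite nonzero coefficients of $x^{3/2}$.
\end{pf}

\sub{3.3}
We now explain what can be read directly from the theta-curve of a nodal quartic, possibly reducible. This makes precise, in the case we need, a remark at the end of Section 3 of [CS1].

Let $X\in V$ be singular at $P=(0:0:1)$. Its equation is $F=az^2+2bz+c$, where $a\ne0$, $b$, $c$ are forms in $x,y$ of degrees $2$, $3$, $4$. Thus
\begin{equation}\label{sq}
aF=(az+b)^2-(b^2-ac).
\end{equation}
Since $X$ is reduced, $b^2-ac\ne0$. This form defines a cycle $R_P(X)$ of six lines through $P$, supported on the theta-lines through $P$.

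\begin{stat}{Lemma 3.3.1}
Let $X$ be a nodal quartic, and let $Y\in V$ satisfy $\theta(Y)=\theta(X)$. Then $Y$ is nodal, it has the same nodes as $X$, and $R_P(Y)=R_P(X)$ for each node $P$.
\end{stat}

\begin{pf}
The curves $Z\in V$ singular at a given point $P$ form an irreducible family, whose general member has just one node. Those for which $a$ is a square also form an irreducible family, whose general member has just one cusp. By (T1) and (T3), we have $\theta(Z)\ge2R_P(Z)$ on the first family and $\theta(Z)\ge3R_P(Z)$ on the second.

Suppose that $Y$ has a singular point $P$ which is not a node. Then $\theta(X)\ge3R_P(Y)$. By (T2), six distinct lines through $P$ each contain at least two nodes of $X$. This needs at least seven nodes, whereas a quartic has at most six. So $Y$ is nodal.

Let $Z$ be a nodal quartic with $\delta$ nodes, and let $P$ be one of them. A line joining $P$ to another node is a multiple component of $R_P(Z)$. This follows from (\ref{sq}), since $az+b=\frac12\partial F/\partial z$ vanishes at that node. By (T2) and the inequality above, the part of $\theta(Z)$ passing through $P$ is exactly $2R_P(Z)$. In particular, the multiple lines of $\theta(Z)$ through $P$ have total multiplicity $12$.

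If $Q$ is not a node, (T2) shows that the multiple lines through $Q$ have total multiplicity at most $2\delta\le12$. The value $12$ would force $Z$ to be a union of four lines whose three diagonals meet at $Q$, and this is impossible. Hence $\theta(Z)$ determines the nodes $P$ of $Z$ and the cycles $R_P(Z)$.
\end{pf}

\sect{4. SPECIAL CASES}

\sub{4.1}
Reducible nodal quartics can be handled by an elementary computation.

\begin{stat}{Proposition 4.1.1}
Every reducible nodal quartic has the theta-property.
\end{stat}

\begin{pf}
For the union of two smooth conics this is Proposition 4.1.1 of [CS1]. Otherwise $X=L\cup C$, where $C$ is a cubic, possibly reducible, meeting the line $L$ in three distinct points $P_1,P_2,P_3$. By 3.3.1, any curve in $V$ with the same theta-curve is nodal and has nodes at these points, so it also contains $L$. Again by 3.3.1, it suffices to recover $C$ from the cycles $R_{P_i}(X)$.

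Take $L$ as the line at infinity. Fix linear functions $u_1,u_2,u_3$ on the affine plane, with sum zero, such that the level lines of $u_i$ pass through $P_i$. The products $u_iu_j$, $i<j$, form a basis of the quadratic forms. Hence the equation of $C$ can be written as
$$x_1x_2x_3=A_0+A_1x_1+A_2x_2+A_3x_3,\qquad x_i=u_i-h_i,\qquad A_1+A_2+A_3=0,$$
for some constants $h_i$ and $A_i$. Put $s=x_1+x_2+x_3=-(h_1+h_2+h_3)$. Taking the discriminant of the equation along the level lines of $x_1$, we see that $R_{P_1}(X)-2L$ is given by
$$x_1^4-2sx_1^3+(s^2-6A_1)x_1^2+(2sA_1-4A_0)x_1+(A_2-A_3)^2=0 .$$
The same holds for $P_2$ and $P_3$, with the indices permuted.

The mean value of $u_i$ on the four lines of $R_{P_i}(X)-2L$ is thus $h_i+s/2$. These three mean values add up to $s/2$. So the cycles determine $s$, and then the $h_i$. The coefficients of $x_i^2$ and $x_i$ now give $A_1,A_2,A_3$ and $A_0$.
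\end{pf}

\rk The theta-property does not hold on all of $V$. Each of the two quartics
$$x\,(xz^2\pm2y^2z+x^3)=0$$
is the union of a smooth cubic and a non-inflectional tangent line, so it lies in $V$. By [CS1], 3.4, case 6, both have the theta-curve $x^6(y^4-x^4)^4z^2(z^2+x^2)^2=0$.

\sub{4.2}
We turn to the lower bound in Question 1. We use the classical description of the quartics invariant under a Klein four-group as coverings of conics.

\begin{stat}{Proposition 4.2.1}
There exist two distinct smooth plane quartics with $18$ common bitangents.
\end{stat}

\begin{pf}
Indices are taken modulo $3$. Let $u,v\in(\CC^*)^3$ satisfy $d_i:=v_i-u_i\ne0$, and put $c_i=(v_i+u_i)/d_i$. Note that $c_i^2\ne1$. Assume that the quadratic form
$$\Phi(\xi)=\sum_i\frac{\xi_i^2}{d_i^2}+2\sum_ic_{i+2}\frac{\xi_i\xi_{i+1}}{d_id_{i+1}}$$
is nondegenerate. The lines $\sum\xi_iT_i=0$ with $\Phi(\xi)=0$ are then the tangents of a smooth conic $\Gamma$. This conic is not tangent to a coordinate line, and it contains no coordinate point because $c_i^2\neq 1$. Its inverse image under the map $T_i=x_i^2$ is therefore a smooth quartic $X(u,v)$. We describe $18$ of its bitangents.

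Write $2c_i=\kappa_i+\kappa_i^{-1}$. The line $T_{i+1}=\kappa_{i+2}(d_i/d_{i+1})T_i$ is tangent to $\Gamma$. This gives the six bitangents
\begin{equation}\label{six}
x_{i+1}^2=\kappa_{i+2}\,\frac{d_i}{d_{i+1}}\,x_i^2,\qquad i=1,2,3 .
\end{equation}
Next let $r$ be one of the triples $(u_1,v_2,v_3)$, $(v_1,u_2,v_3)$, $(v_1,v_2,u_3)$. Put $\varepsilon_i=-1$ if $r_i=u_i$, and $\varepsilon_i=1$ otherwise. Then
$$\Phi(\xi)-\Bigl(\sum_i\frac{\varepsilon_i\xi_i}{d_i}\Bigr)^2=\frac4{d_1d_2d_3}\sum_ir_{i+2}\,\xi_i\xi_{i+1}.$$
The right side is the tangential equation of the conic
$$\Gamma_r:\quad\sum r_i^2T_i^2-2\sum r_ir_{i+1}T_iT_{i+1}=0.$$
If two invertible symmetric matrices differ by a matrix of rank one, so do their inverses. Hence the equation of $\Gamma$ restricts on $\Gamma_r$ to the square of a linear form. The inverse image of $\Gamma_r$ consists of the four lines
\begin{equation}\label{twelve}
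\sqrt{r_1}\,x_1\pm\sqrt{r_2}\,x_2\pm\sqrt{r_3}\,x_3=0 ,
\end{equation}
which are therefore bitangents. No two of the three triples $r$ are proportional, so (\ref{six}) and (\ref{twelve}) give $18$ distinct lines.

Now let $s_1\approx1.879$, $s_2\approx-1.532$, $s_3\approx-0.347$ be the roots of $s^3-3s-1$. They satisfy
$$s_1s_2s_3=1,\qquad s_{i+1}=2-s_i^2,\qquad s_i+1=-s_is_{i+1}.$$
Put $t_i=s_i^2$, and let $X=X(u,v)$ and $Y=X(u',v')$, where
$$u=(1,1,1),\quad v=(t_1,t_2,t_3),\qquad u'=(t_1,\,1/t_1,\,t_3/t_2),\quad v'=(1/t_2,\,1,\,t_3).$$
We have $v_i'/u_i'=t_{i-1}$, hence $c_i'=c_{i-1}$. The $c_i$ are real, with $c_1,c_2>1$ and $c_3<-1$. So $1+2c_1c_2c_3-\sum c_i^2<0$, and both $\Phi$ and $\Phi'$ are nondegenerate. The conic $\Gamma$ determines the numbers $c_i^2$, and $(c_2')^2=c_1^2\ne c_2^2$. Thus $X\ne Y$.

The three triples $r$ for $Y$ are proportional to $(t_1,1,t_3)$, $(t_1,t_2,1)$ and $(1,t_2,t_3)$, which are the triples for $X$. So the twelve lines (\ref{twelve}) are the same for both curves.

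For the other six, take $\kappa_i=(s_i+1)/(s_i-1)$ and $\kappa_i'=\kappa_{i-1}$. From $s_{i+1}-1=-d_i$ and $s_{i+1}+1=-1/s_i$ we get
$$\frac{d_i}{d_{i+1}}=s_i,\qquad\kappa_{i+1}=\frac1{s_id_i},\qquad\frac{\kappa_{i+2}}{\kappa_{i+1}}=\frac{s_i^2}{s_{i+1}}=s_i^3s_{i-1}.$$
Also $d_i'=u_i'd_{i-1}$ and $u_i'/u_{i+1}'=s_i^4$. Therefore
$$\kappa_{i+2}'\frac{d_i'}{d_{i+1}'}=\kappa_{i+1}s_i^4s_{i-1}=\kappa_{i+2}\,s_i=\kappa_{i+2}\frac{d_i}{d_{i+1}},$$
and the six lines (\ref{six}) are also the same for both curves.
\end{pf}

\sect{5. THE MAIN RESULT}

\sub{5.1}
Both parts of the Theorem come from one estimate.

\begin{stat}{Proposition 5.1.1}
Let $X\ne Y$ be irreducible nodal quartics with the same $\delta$ nodes and the same theta-lines through each node. Let $\nu$ be the number of lines which are bitangent to exactly one of them. Then
$$\nu\ \ge\ 8-6\delta+\tfrac43\delta^2 .$$
For $\delta=0,1,2,3$ the right side equals $8,\ \frac{10}3,\ \frac43,\ 2$ respectively.
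\end{stat}

\begin{pf}
Let $n$ be the number of common bitangents, so that $\nu=b(X)+b(Y)-2n$. Consider the divisor $D$ of (\ref{D}), with the frames given by 3.2.1. We have $\deg D=6-\delta/2\ge3$ and $\cl D=2$. Proposition 2.2.1 gives
$$\sum w\ \ge\ \tfrac{16}3\bigl(6-\tfrac\delta2\bigr)^2-32=160-32\delta+\tfrac43\delta^2 .$$

On the other hand, $\sum i(L)=(12-2\delta)^2$ by B\'ezout's theorem. There are $\delta(8-2\delta)$ theta-lines containing exactly one node, and $\binom\delta2$ lines containing two nodes. Summing the inequalities of 3.2.1 and using 3.1.1, we obtain
\begin{align*}
\sum w&\le\bigl(b(X)+4\bigr)+\bigl(b(Y)+4\bigr)+(12-2\delta)^2-2n+3\delta(8-2\delta)+2\delta(\delta-1)\\
&=\nu+152-26\delta .
\end{align*}
Comparing the two bounds proves the Proposition.
\end{pf}

\sub{5.2}
We can now conclude.

\begin{stat}{Theorem 5.2.1}
Every nodal plane quartic has the theta-property.
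\end{stat}

\begin{pf}
Let $X$ be nodal, and let $Y\in V$ satisfy $\theta(Y)=\theta(X)$. By 3.3.1, $Y$ is nodal and has the same nodes as $X$. If either curve is reducible, then $X=Y$ by 4.1.1. Suppose both are irreducible. By (T2) they have the same theta-lines, and in particular the same bitangents. If they were distinct, 5.1.1 would give $\nu>0$, a contradiction.
\end{pf}

\begin{stat}{Theorem 5.2.2}
Two distinct smooth plane quartics have at most $24$ common bitangents. Hence a smooth plane quartic is determined, among smooth quartics, by any $25$ of its bitangents.
\end{stat}

\begin{pf}
Let $X\ne Y$ be smooth quartics with $n$ common bitangents. Proposition 5.1.1 applies with $\delta=0$ and $\nu=56-2n$. It gives $56-2n\ge8$, that is, $n\le24$.
\end{pf}

\sect{REFERENCES}

\begin{list}{}{\setlength{\leftmargin}{3.4em}\setlength{\labelwidth}{3em}}
\item[{[BS]}] de Borbon M. - Spotti C.: {\it Local models for conical K\"ahler--Einstein metrics.} Proc. Amer. Math. Soc. 147 (2019).
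\item[{[CS1]}] Caporaso L. - Sernesi E.: {\it Recovering plane curves from their bitangents.} J. Algebraic Geom. 12 (2003), 225--244. Numbering as in arXiv:math/0008239.
\item[{[CS2]}] Caporaso L. - Sernesi E.: {\it Characterizing curves by their odd theta-characteristics.} J. Reine Angew. Math. 562 (2003), 101--135.
\item[{[DF]}] Dalla Piazza F. - Fiorentino A.: {\it A new proof of the Caporaso--Sernesi theorem via Weber's formula.} arXiv:1507.00952.
\item[{[H]}] Hirzebruch F.: {\it Arrangements of lines and algebraic surfaces.} In: Arithmetic and Geometry, vol. II, Birkh\"auser 1983, 113--140.
\item[{[La1]}] Langer A.: {\it The Bogomolov--Miyaoka--Yau inequality for log canonical surfaces.} J. London Math. Soc. 64 (2001), 327--343.
\item[{[La2]}] Langer A.: {\it Logarithmic orbifold Euler numbers of surfaces with applications.} Proc. London Math. Soc. 86 (2003), 358--396. Numbering as in arXiv:math/0012180.
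\item[{[Le]}] Lehavi D.: {\it Any smooth plane quartic can be reconstructed from its bitangents.} Israel J. Math. 146 (2005), 371--379.
\item[{[Li]}] Li C.: {\it On the stability of extensions of tangent sheaves on K\"ahler--Einstein Fano/Calabi--Yau pairs.} Math. Ann. 381 (2021).
\item[{[M1]}] Miyaoka Y.: {\it On the Chern numbers of surfaces of general type.} Invent. Math. 42 (1977), 225--237.
\item[{[M2]}] Miyaoka Y.: {\it The maximal number of quotient singularities on surfaces with given numerical invariants.} Math. Ann. 268 (1984), 159--171.
\item[{[M3]}] Miyaoka Y.: {\it The orbibundle Miyaoka--Yau--Sakai inequality and an effective Bogomolov--McQuillan theorem.} Publ. RIMS 44 (2008), 403--417.
\item[{[W]}] Walker R.J.: {\it Algebraic Curves.} Princeton University Press 1950.
\end{list}

\end{document}
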